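\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{Jackknife Instrumental Variable Inference\\ without Identification Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper studies tests of $p$ linear restrictions in a linear model with endogeneity, heteroskedasticity and many instruments. The jackknife tests of Crudu, Mellace and S\'andor (2026) have a chi square limit provided that the signal grows, in every direction, faster than the square root of the number of instruments. We remove this condition. We first give an explicit statistic that can be compared with $\chi^2_p$ critical values however weakly the tested and the untested coefficients are identified. We then construct a randomised statistic whose null limit is exactly $\chi^2_p$ at every identification strength. When the removed condition does hold, both statistics have at least the local power of the JIVE, SJIVE and HLIM Wald tests. Both are consistent as soon as a certain distance from the null diverges, and no valid test is uniformly consistent when it stays bounded.
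\end{abstract}

\section{Introduction}

Designs with many instrumental variables (IVs) are now routine, and each instrument often carries little information. Under heteroskedasticity, the usual remedy for the resulting bias is to delete the diagonal of the projection on the instruments (Hausman et al., 2012; Bekker and Crudu, 2015). Crudu, Mellace and S\'andor (2026; henceforth CMS) build Wald, Lagrange multiplier (LM) and distance tests of general linear restrictions on this device. Their Theorems 1 to 4 give chi-bar-square and chi square limits when
\begin{equation}\label{rate}
\sqrt k/r_{\min}\to0
\end{equation}
and $r_{\max}=O(k)$. Here $k$ is the number of instruments and $r_{\min},r_{\max}$ are the extreme eigenvalues of the signal matrix. Condition \eqref{rate} makes every coefficient, tested or not, consistently estimable, and Wald tests are distorted without it (Mikusheva and Sun, 2022).

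We drop both rate conditions and make four contributions. First, we give an explicit test that is valid at any identification strength, including a complete lack of identification. It may be conservative when there are untested coefficients. Second, we show that this conservativeness can be removed: a randomised statistic converges to $\chi^2_p$ along every null sequence. Third, neither test loses anything under \eqref{rate}. Their local power is at least that of the Wald tests of CMS, and it can be strictly larger. Fourth, we determine when consistent testing is possible and show that both tests reach this boundary.

Several jackknife tests for the \emph{whole} parameter vector do not need \eqref{rate}. They include the Anderson--Rubin (AR) tests of Crudu et al.\ (2021) and Mikusheva and Sun (2022), the LM test of Matsushita and Otsu (2024) and, for one endogenous regressor, the conditional linear combination test of Lim et al.\ (2024). Projecting such tests gives valid subvector inference at a cost in power (Dufour and Taamouti, 2005). Antoine and Lavergne (2026) also take this route. Sharper subvector tests are available with a fixed number of instruments, under homoskedasticity (Londschien and B\"uhlmann, 2024; Hoekstra and Windmeijer, 2026) and under heteroskedasticity (D.\ Andrews, 2017; Guggenberger et al., 2024). The closest of these to ours is the two-step test of D.\ Andrews (2017), which has correct size and is efficient under strong identification. We know of no test with both properties under many instruments and heteroskedasticity. Nor do we know of a heteroskedasticity-robust subvector test, for any number of instruments, that is both efficient under strong identification and asymptotically similar at every identification strength.

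Our explicit test combines known ideas. These are the conditioning argument of Moreira (2003) and Kleibergen (2005), the orthogonalised score of Lim et al.\ (2024), the linear combinations of I.\ Andrews (2016, 2018), and the refined projection of Chaudhuri and Zivot (2011) and D.\ Andrews (2017). The exact test starts from the $D$-method of Wijsman (1958), which generates similar tests by differential operators (see also Linnik, 1967). We combine that method with Stein's (1986) equation and a multiscale construction, so that the test becomes efficient away from the singular points of the null hypothesis. Our power bound uses random first-stage coefficients as in Chamberlain and Imbens (2004) and extends the impossibility result of Mikusheva and Sun (2022). Moreira et al.\ (2026) characterise consistency for a fixed number of instruments and one endogenous regressor.

Section \ref{model} presents the model and the explicit test. Section \ref{chi} gives the exact chi square limit, Section \ref{power} studies power and Section \ref{concl} concludes. Proofs are in the Appendix.

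We write $\|\cdot\|$ for the Euclidean or spectral norm and $\sigma_l(\cdot)$ for the $l$-th largest singular value. The transposed $i$-th row of a matrix $Y$ is $Y_i$, and $F_p$ is the $\chi^2_p$ distribution function. The letters $c,c',c_u$ denote positive constants. Everything except $g$ and $p$ may depend on $n$, so results that hold along all sequences hold uniformly.

\section{Model and test statistics}\label{model}

\subsection{Model and assumptions}

The model is
\[
y=X\beta+\eps,\qquad X=Z\Pi+V,
\]
where $X$ is $n\times g$ and may include exogenous variables, and $Z$ is a nonrandom $n\times k$ matrix of rank $k$. The rows $(\eps_i,V_i')$ are independent with mean zero. We test
\[
H_0:A\beta=a,
\]
where $A$ is $p\times g$ of rank $p$, and we put $m=g-p$.

Let $P=Z(Z'Z)^{-1}Z'$. The two jackknife matrices in CMS can be written as
\[
C_{ii}=0,\qquad C_{ij}=P_{ij}\{1+(\lambda_i+\lambda_j)/2\}\quad(i\ne j),
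\]
with $\lambda_i=P_{ii}/(1-P_{ii})$ for JIVE1 and SJIVE, and $\lambda_i=0$ for JIVE2 and HLIM. Either may be used. The signal matrix is $H=\Pi'Z'CZ\Pi$. Define $Y=(y,X)$, $\bar Y=\E Y$, $U=Y-\bar Y$, $b_*=(1,-\beta')'$ and
\[
S=\frac{Y'CY}{\sqrt k},\qquad M=\E S=\frac{(\beta,I)'H(\beta,I)}{\sqrt k},\qquad
\widehat\Omega=\frac{Y'PY}{k},\qquad \Omega=\E\widehat\Omega .
\]
The matrix $M$ is positive semidefinite and $Mb_*=0$. Let $L$ be the $(m+1)$-dimensional span of the vectors $(1,-\beta_0')'$ with $A\beta_0=a$. The null says that $b_*\in L$. Write $\|u\|_\Omega^2=u'\Omega^{-1}u$.

\begin{assumption}\label{a1}
$\max_iP_{ii}\le1-1/c_u$ and $k\to\infty$.
\end{assumption}
\begin{assumption}\label{a2}
$\Omega$ is nonsingular, $\max_i\E\|U_i\|_\Omega^4\le c_u$ and $\sum_i\{\|\bar Y_i\|_\Omega^4+\|(C\bar Y)_i\|_\Omega^4\}\le c_uk$.
\end{assumption}
\begin{assumption}\label{a3}
$\Var(Sb_*)\ge(b_*'\Omega b_*)\,\Omega/c_u$.
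\end{assumption}

None of these conditions bounds the eigenvalues of $H$ from below or from above, and none requires a sequence of matrices to converge. Assumption \ref{a1} is that of CMS. The last part of Assumption \ref{a2} prevents a few observations from carrying a large signal. It holds if the summands are bounded, and it holds automatically if $\sum_i\|\bar Y_i\|^2_\Omega=O(\sqrt k)$. It is stronger than Assumption 5 of CMS, which has $o(k^2)$ in place of $O(k)$. We need it because we estimate all variances, whereas their theorems take the variance of the score as given. Assumption \ref{a3} requires the score and the AR statistic to be jointly nondegenerate. It holds if the heteroskedasticity is bounded below (Lemma \ref{prim}), which permits exogenous regressors.

Two scalars describe the problem. Identification strength is measured by $\mu$, the second smallest eigenvalue of $\Omega^{-1}M$. The distance from the null is
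\[
\Delta=\min_{b\in L,\;b'\Omega b=1}\|Mb\|_\Omega .
\]

\subsection{General linear restrictions}

Write $S=\sum_{i<j}h_{ij}$ with $h_{ij}=C_{ij}(Y_iY_j'+Y_jY_i')/\sqrt k$, and let $h_i=\sum_jh_{ij}$. We estimate $\Cov(S,\tr S\Theta)$ by the bias-corrected jackknife formula (cf.\ Efron and Stein, 1981)
\[
\widehat\cV[\Theta]=\sum_ih_i\tr(h_i\Theta)-\sum_{i<j}h_{ij}\tr(h_{ij}\Theta).
\]
The implied estimator $\widehat\Phi(b)$ of $\Var(Sb)$ is given by $\widehat\Phi(b)u=\widehat\cV[bu']b$.

Take $b\in L$ such that $\widehat\Phi=\widehat\Phi(b)$ is positive definite. For a subspace $\cU$, let $N(b,\cU)$ be the projection on the orthogonal complement of $\widehat\Phi^{1/2}b$ and $\widehat\Phi^{-1/2}\cU$. Define
\begin{gather*}
\xi(b)=\widehat\Phi^{-1/2}Sb,\qquad Q(b)=\|\xi(b)\|^2,\qquad LM(b,\cU)=\|N(b,\cU)\xi(b)\|^2,\\
\widetilde S(b)=S-\widehat\cV\big[b(\widehat\Phi^{-1}Sb)'\big],\qquad LM(b)=LM\big(b,\widetilde S(b)L\big).
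\end{gather*}
The symmetric matrix $\widetilde S(b)$ is the residual of $S$ on $Sb$, and $\widetilde S(b)b=0$. Thus $LM(b)$ is the score statistic purged of the AR statistic and of the scores of the untested coefficients. Its weight in the test depends on
\[
d(b)=\frac{\sigma_g(\widetilde S(b))}{1+\kappa(b)},\qquad
\kappa(b)=\max_{u'\widehat\Phi u\le1}\|\widehat\cV[bu']\|,\qquad w(b)=\{1+d(b)\}^{-1/2}.
\]
To make $d(b)$ free of units, we compute it after replacing $Y$ by $Y\widehat\Omega^{-1/2}$ and $b$ by $\widehat\Omega^{1/2}b$.

Let $F_{p,w}$ be the distribution function of $\chi^2_p+w\chi^2_{m+1}$, the two terms being independent. Put
\[
\pi(b)=1-F_{p,w(b)}\big(w(b)Q(b)+\{1-w(b)\}LM(b)\big),
\]
and $\pi(b)=0$ if $\widehat\Phi(b)$ is not positive definite. The test statistic is
\[
T=F_p^{-1}\Big(1-\sup_{\beta_0:\,A\beta_0=a}\pi\big((1,-\beta_0')'\big)\Big).
\]
It requires one $m$-dimensional optimisation and no tuning sequence.

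\begin{theorem}\label{t1}
If Assumptions \ref{a1} to \ref{a3} and $H_0$ hold, then $\limsup_n\Pr(T>c)\le\Pr(\chi^2_p>c)$ for every $c$. If in addition $p=g$ or $\mu\to\infty$, then $T\to_d\chi^2_p$.
\end{theorem}

\section{Chi square approximations}\label{chi}

When $p<g$ and $\mu$ is bounded, Theorem \ref{t1} gives only an inequality. One would like the conclusion of Theorem 4 in CMS itself, an exact $\chi^2_p$ limit, with no identification condition. The difficulty is that the null says that $M$ restricted to $L$ is rank deficient. This algebraic set has singular points, so no single normal approximation applies along it.

The same algebraic structure provides a solution. Suppose that $S$ is Gaussian with mean $M$ and covariance operator $\cV$. If a polynomial $\cP$ vanishes on the null set, then $\cP(S-\cV\nabla)G(S)$ has mean zero under the null for every well-behaved function $G$. A randomised p value whose conditional density is one plus a sum of such terms is therefore exactly uniform. The work lies in choosing $G$ so that the density is nonnegative and, when the signal is strong, concentrates on the efficient p value. Proposition \ref{kernel} constructs such a density $f(\cdot\mid S,\cV)$ on $(0,1)$. It depends only on $g$ and $p$.

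The statistic is computed in three steps.
\begin{enumerate}
\item Transform the columns of $Y$ linearly so that $L$ is spanned by the first $m+1$ coordinate vectors. Orthonormalise them by Gram--Schmidt in the inner product $u'Pv/k$.
\item Multiply $Y$ on the right by an independent upper triangular matrix $\Gamma_0$ whose free entries are independent and uniform on $[1,2]$.
\item Compute $S$ and $\widehat\cV$, draw $\zeta$ from $f(\cdot\mid S,\widehat\cV)$ and set $T^*=F_p^{-1}(\zeta)$.
\end{enumerate}
Step 2 makes the data-dependent normalisation asymptotically independent of the data.

\begin{theorem}\label{t2}
If Assumptions \ref{a1} to \ref{a3} and $H_0$ hold, then $T^*\to_d\chi^2_p$.
\end{theorem}

A pure random draw would also have this limit. The content of Theorem \ref{t2} is that $T^*$ has it while sharing the power properties of $T$ stated next. We regard $T^*$ as an existence result. It ignores the data when $S$ is small, and we do not evaluate the constants in its construction. For applications we propose $T$.

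\section{Power}\label{power}

For the comparison with CMS we fix the units of measurement.

\begin{assumption}\label{a4}
$\max_i\E\|(\eps_i,V_i')\|^2\le c_u$ and $\E[(\eps,X)'P(\eps,X)]/k\ge I/c_u$.
\end{assumption}

In the basis $(\eps,X)$, the matrix $\Omega$ is then within constant factors of $\diag(1,I+H/k)$. Hence $\mu$ is of exact order $(\sqrt k/r_{\min}+1/\sqrt k)^{-1}$, and $\mu\to\infty$ is equivalent to \eqref{rate}.

Let $z=X'C\eps/\sqrt k$ and $z_0=\eps'C\eps/\sqrt k$. For $\rho\in\mathbb R^g$ define
\begin{gather*}
\eta_\rho=A\beta-a+\sqrt k\,AH^{-1}(z-\rho z_0),\qquad \Psi_\rho=\Var(\eta_\rho),\\
W_\rho=\eta_\rho'\Psi_\rho^{-1}\eta_\rho,\qquad \nu_\rho=(A\beta-a)'\Psi_\rho^{-1}(A\beta-a).
\end{gather*}
Under their assumptions, CMS obtain $H(\widehat\beta-\beta)/\sqrt k=z-\rho z_0+o_p(1)$. Here $\rho=0$ for JIVE1 and JIVE2, and $\rho$ is their $\sigma_{21}/\sigma^2$ for SJIVE and HLIM. Their chi square Wald tests therefore have local noncentrality $\nu_\rho$. Let $\rho^\circ=\Cov(z,z_0)/\Var(z_0)$.

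\begin{theorem}\label{t3}
Let Assumptions \ref{a1} to \ref{a3} hold and let $T^\dagger\in\{T,T^*\}$.
\begin{enumerate}
\item If Assumption \ref{a4} and \eqref{rate} hold and $\nu_{\rho^\circ}\to\nu<\infty$, then $T^\dagger=W_{\rho^\circ}+o_p(1)$, and the limit is noncentral $\chi^2_p$ with parameter $\nu$. Moreover, $\nu_{\rho^\circ}\ge\nu_\rho$ for every $\rho$.
\item If $\Delta\to\infty$, then $T^\dagger\to_p\infty$.
\end{enumerate}
\end{theorem}

Under homoskedasticity $\rho^\circ=\sigma_{21}/\sigma^2$, so the tests match SJIVE or HLIM. Under heteroskedasticity the two coefficients generally differ. For $g=1$, any difference makes the inequality strict at every alternative.

The condition in part 2 is sharp. To state this, use the JIVE1 matrix, for which $H=\Pi'Z'Z\Pi$, and suppose that the $U_i$ are $\mathcal N(0,\Sigma)$ with $\Sigma$ positive definite. Then $\Omega=\Sigma+M/\sqrt k$, and $\Delta$ is a function of $(\beta,H,\Sigma)$.

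\begin{theorem}\label{t4}
Let $Z$ satisfy Assumption \ref{a1} and let $(\beta,H,\Sigma)$ be any sequence with $\Delta$ bounded. Let $\phi_n$ be tests with $\limsup\E\phi_n\le\alpha<1$ along every null sequence of such Gaussian models that satisfies Assumptions \ref{a1} to \ref{a3}. Then there is a sequence $\Pi$ with
\[
\Pi'Z'Z\Pi=H^{1/2}\{I+O(k^{-1/2})\}H^{1/2}
\]
such that the model $(\beta,\Pi,\Sigma)$ satisfies Assumptions \ref{a1} to \ref{a3} and $\limsup\E\phi_n<1$.
\end{theorem}

\begin{example}[One and two endogenous variables]\normalfont
Under Assumption \ref{a4}, $\Delta^2$ is of the same order as
\[
\inf_{\delta:\,A\delta=A\beta-a}\ \frac{\delta'H(kI+H)^{-1}H\delta}{1+\delta'(I+H/k)\delta}.
\]
For $g=1$ and a fixed alternative, $\Delta\to\infty$ reduces to \eqref{rate}, the boundary found by Mikusheva and Sun (2022). For $g=p=2$ and $H=\diag(r,0)$ with $r/\sqrt k\to\infty$, both tests detect a fixed error in the first coefficient even though $r_{\min}=0$.
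\end{example}

\section{Conclusions}\label{concl}

With many instruments and heteroskedasticity, chi square inference on linear restrictions needs no identification condition. Dropping the condition costs no local power where it holds, and the resulting tests are consistent up to the boundary of Theorem \ref{t4}. Three limitations remain. We retain $k\to\infty$. The exactly similar test is randomised, and we do not know whether a natural nonrandomised version exists. Finally, our results are asymptotic, and we have not studied the finite sample behaviour of $T$.

\appendix
\numberwithin{equation}{section}

\section{Useful lemmata}

Replacing $Y$ by $YB$, with $B$ nonsingular, maps $S$ to $B'SB$ and $b$ to $B^{-1}b$. It leaves $Q$, $LM$, $\mu$, $\Delta$ and Assumptions \ref{a1} to \ref{a3} unchanged. We call a nonrandom basis \emph{regular} if $I/c\le\Omega\le cI$. Unless stated otherwise, we work in a regular basis and scale $b_*$ to unit length. Then $\mu$ and $\Delta$ are within constant factors of $\sigma_g(M)$ and $\min\{\|Mb\|:b\in L,\|b\|=1\}$. We write $\Upsilon=S-M$ and $\Phi_*=\Var(Sb_*)$.

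With $\Lambda=\diag(\lambda_i)$, the JIVE1 matrix is $P+(P\Lambda+\Lambda P)/2-\Lambda$. The JIVE2 matrix is $P-\diag(P)$. In both cases Assumption \ref{a1} gives
\begin{equation}\label{Cfacts}
\|C\|\le c,\qquad \sum_jC_{ij}^2\le cP_{ii},\qquad \sum_{i,j}C_{ij}^2\ge k/c,\qquad
\|u\|^2/c\le u'Cu\le\|u\|^2\ \text{ if }Pu=u.
\end{equation}

\begin{lemma}\label{prim}
Let $\Sigma_i=\Var(U_i)$ and $\bar\Sigma=\sum_iP_{ii}\Sigma_i/k$. If Assumption \ref{a1} holds and $\Sigma_i\ge\bar\Sigma/c$ for all $i$, then Assumption \ref{a3} holds.
\end{lemma}
\begin{proof}
We have $\Omega=\bar Y'\bar Y/k+\bar\Sigma$. Scale $b_*$ so that $b_*'\Omega b_*=b_*'\bar\Sigma b_*=1$, and put $\Theta=ub_*'+b_*u'$. Then
\[
k\Var(u'Sb_*)=\sum_i(b_*'\Sigma_ib_*)(C\bar Yu)_i^2+\sum_{i<j}C_{ij}^2\tr(\Theta\Sigma_i\Theta\Sigma_j).
\]
By \eqref{Cfacts}, the first sum is at least $\|\bar Yu\|^2/c'$. Each trace is at least $\tr(\Theta\bar\Sigma\Theta\bar\Sigma)/c^2\ge2u'\bar\Sigma u/c^2$, so the second sum is at least $ku'\bar\Sigma u/c'$.
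\end{proof}

\begin{lemma}\label{clt}
Let Assumptions \ref{a1} and \ref{a2} hold. Put $\cV_0[\Theta]=\Cov(S,\tr S\Theta)$ and $\cV_1=\E\widehat\cV$.
\begin{enumerate}
\item $\widehat\Omega-\Omega\to_p0$.
\item $\cV_0$ and $\cV_1$ are bounded, $\widehat\cV-\cV_1\to_p0$, and $\cV_1[b_*u']=\cV_0[b_*u']$ for all $u$.
\item Along any subsequence on which $\cV_0$ converges, $\Upsilon\to_d\mathcal N(0,\lim\cV_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a regular basis $\|\bar Y\|^2\le ck$. Put $\varsigma_i=1+\|\bar Y_i\|^2$. Assumption \ref{a2} and \eqref{Cfacts} give $\varsigma_i\le c\sqrt k$, $\sum_iP_{ii}\varsigma_i^2\le ck$ and
\[
\E\|(CY)_i\|^r\le c\{\|(C\bar Y)_i\|^r+P_{ii}\},\qquad r=2,4.
\]
Hence $\sum_i\E\|(CY)_i\|^r\le ck$ for $r=2,3,4$. Note that $(CY)_i$ is independent of $Y_i$.

\emph{Part 1.} Each entry of $Y'PY$ has variance at most $c(\|\bar Y\|^2+\sum_{i,j}P_{ij}^2)\le ck$.

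\emph{Part 2.} The same calculation bounds $\cV_0$. The estimator $\widehat\cV$ is the sum of $h_{ij}\otimes h_{i'j'}$ over all pairs $\{i,j\},\{i',j'\}$ that intersect. So $\cV_1-\cV_0$ is the same sum of $\E h_{ij}\otimes\E h_{i'j'}$. Since $\E h_{ij}b_*=0$, the stated equality follows.

Each entry of $k\widehat\cV$ is a fixed linear combination of sums
\[
I_1=\sum_i\phi_i(Cu)_i(Cv)_i,\qquad I_2=\sum_{i,j}C_{ij}^2\phi_i\tilde\phi_j,
\]
where $u,v$ are columns of $Y$ and $\phi_i,\tilde\phi_i$ are products of two entries of $Y_i$. We have $\E\phi_i^2\le c\varsigma_i^2$ and $\Var(\phi_i)\le c\varsigma_i$. The bounds above and Cauchy--Schwarz give $\E|I_1|+\E|I_2|\le ck$. For $\omega_l=\sum_iC_{il}^2\phi_i$ they give $\sum_l\E\omega_l^2\le c\sum_iP_{ii}\varsigma_i^2\le ck$. The part of $I_1$ that depends on $Y_l$ is
\[
\phi_l(Cu)_l(Cv)_l+u_l\theta_l^v+v_l\theta_l^u+u_lv_l\omega_l,\qquad
\theta_l^v=\sum_iC_{il}\phi_i(Cv)_i-v_l\omega_l,
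\]
and $\theta_l^u,\theta_l^v,\omega_l$ do not depend on $Y_l$. Moreover,
\[
\sum_l\E(\theta_l^v)^2\le2\|C\|^2\sum_i\E\phi_i^2\,\E(Cv)_i^2+c\sum_l\varsigma_l\E\omega_l^2\le ck^{3/2}.
\]
The Efron--Stein inequality $\Var(I)\le\sum_l\E\Var(I\mid Y_i,\,i\ne l)$ now yields
\[
\Var(I_1)\le c\sum_l\big\{\varsigma_l\E\|(CY)_l\|^4+\E(\theta_l^u)^2+\E(\theta_l^v)^2+\varsigma_l\E\omega_l^2\big\}\le ck^{3/2}.
\]
The part of $I_2$ that depends on $Y_l$ is $\phi_l\tilde\omega_l+\tilde\phi_l\omega_l$, so $\Var(I_2)\le ck^{3/2}$ as well.

\emph{Part 3.} For symmetric $\Theta$, the variable $\tr\Upsilon\Theta$ is affine in each $U_i$ with slope $2\Theta(CY)_i/\sqrt k$. Replace the $U_i$ one at a time by Gaussian vectors with the same covariances. A third-order Taylor expansion shows that the characteristic function at a fixed argument changes by at most $ck^{-3/2}\sum_i\E\|(CY)_i\|^3=O(k^{-1/2})$ in total. The moment bounds above also hold for the intermediate arrays.

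In the Gaussian case, diagonalisation writes $\tr\Upsilon\Theta$ as $\sum_j\{\alpha_j\epsilon_j+\gamma_j(\epsilon_j^2-1)\}$, with independent standard normal $\epsilon_j$ and $\max_j|\gamma_j|\le c\|C\|/\sqrt k$. Its log characteristic function at $u$ is $-\tfrac12u^2\sum_j(\alpha_j^2+2\gamma_j^2)\{1+O(k^{-1/2})\}$.
\end{proof}

By Lemma \ref{clt} and Assumption \ref{a3}, $\widehat\Phi(b_*)-\Phi_*\to_p0$. For large $c$ and $n$, the event
\[
\mathcal E_c=\{\|\Upsilon\|\le c,\ \|\widehat\cV\|\le c,\ \widehat\Phi(b_*)\ge I/c\}
\]
has probability arbitrarily close to one.

Fix a nonrandom $\ell$ with $\ell'b_*=1$ and $\|\ell\|\le c$, for example $\ell=b_*$. Let $L_0=\{\gamma\in L:\ell'\gamma=0\}$ and $L_1=\{b\in L:\ell'b=1\}$. When $L_1$ is not empty, define
\begin{equation}\label{What}
\widehat W=\big\|N(b_*,ML_0)\,\widehat\Phi(b_*)^{-1/2}(\Upsilon b_*+Mb_1)\big\|^2,\qquad b_1\in L_1 .
\end{equation}
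This does not depend on the choice of $b_1$. Let $W$ be the same expression with $\Phi_*$ in place of $\widehat\Phi(b_*)$.

\begin{lemma}\label{strong}
For each $c$ there is $c'$ such that the following holds on $\mathcal E_c$. Suppose that $\mu\ge c'$ and that a unit vector $b\in L$ satisfies $\tau:=1+\|Sb\|\le c\mu^{1/4}$. Then $L_1$ is not empty, $\widehat\Phi(b)\ge I/c'$, $d(b)\ge\mu/c'$ and $\widehat W^{1/2}\ge\Delta/c'-c'$. Moreover,
\[
|LM(b,\cU)^{1/2}-\widehat W^{1/2}|\le c'\mu^{-1/2}\qquad\text{for }\ \cU=\widetilde S(b)L\ \text{ and for }\ \cU=S(L\cap b^\perp).
\]
\end{lemma}
\begin{proof}
Choose the sign of $b$ so that $b'b_*\ge0$. Since $\|Mb\|=O(\tau)$, we have $\|b-b_*\|=O(\tau/\mu)$. Hence $\ell'b=1+O(\tau/\mu)$ and $\widehat\Phi(b)=\widehat\Phi(b_*)+O(\tau/\mu)$. It follows that $\kappa(b)=O(1)$ and $\widetilde S(b)=M+O(\tau)$, which gives the bound on $d(b)$.

A vector $\gamma\in L_0$ equals $\gamma_\perp-(\ell'\gamma_\perp)b_*$, where $\gamma_\perp$ is its component orthogonal to $b_*$. So $\|\gamma\|=O(\|M\gamma\|/\mu)$. The map $\gamma\mapsto\gamma-(b'\gamma)b$ sends $L_0$ onto $L\cap b^\perp$. For $S^\dagger\in\{\widetilde S(b),S\}$,
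\[
S^\dagger\{\gamma-(b'\gamma)b\}=M\gamma+O(\tau)\|\gamma\|=M\gamma+O(\tau/\mu)\|M\gamma\|.
\]
As $\widetilde S(b)L=\widetilde S(b)(L\cap b^\perp)$, in both cases the projections on $\cU$ and on $ML_0$ differ by $O(\tau/\mu)$. The vector $\widehat\Phi(b_*)^{1/2}b_*$ is orthogonal to the range of $\widehat\Phi(b_*)^{-1/2}M$. Therefore $N(b,\cU)=N(b_*,ML_0)+O(\tau/\mu)$.

Also $Sb=\Upsilon b_*+Mb_1+O(\tau^2/\mu)$ with $b_1=b/\ell'b$. The two square roots thus differ by $O(\tau^2/\mu)=O(\mu^{-1/2})$. Finally, the same orthogonality gives
\begin{equation}\label{noncent}
\|N(b_*,ML_0)\widehat\Phi(b_*)^{-1/2}Mb_1\|=\min_{\gamma\in L_1}\|\widehat\Phi(b_*)^{-1/2}M\gamma\|\ge\Delta/c',
\end{equation}
because $\|\gamma\|\ge1/c$ on $L_1$.
\end{proof}

The next lemma is a form of Wijsman's identity that needs only part of the covariance operator to be correct. This matters because $\widehat\cV$ is consistent only in the directions $b_*u'$.

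Give the symmetric matrices the inner product $\langle\Theta,S\rangle=\tr\Theta S$. Let $\cV$ be a self-adjoint operator on this space, not necessarily positive, and read $\cV[bu']$ as its value at the symmetric part of $bu'$. For a polynomial $\cP$ and a smooth function $G$ put
\[
(\cP\star G)(S)=e^{-\mathcal D}\{\cP(S_1)G(S_2)\}\big|_{S_1=S_2=S},\qquad
\mathcal D=\tfrac12\langle\nabla_1,\cV\nabla_1\rangle+\langle\nabla_1,\cV\nabla_2\rangle .
\]
The exponential series terminates, and
\begin{equation}\label{expand}
\cP\star G=\cP G-\langle\nabla\cP,\cV\nabla G\rangle+\sum_{|\gamma|\ge2}c_{\gamma\gamma'}(\cV)\,\partial^\gamma\cP\,\partial^{\gamma'}G,
\end{equation}
where the sum is finite and the coefficients are polynomials in $\cV$.

\begin{lemma}\label{stein}
Let $S\sim\mathcal N(M,\cV_0)$, $Mb=0$ and $\cV[bu']=\cV_0[bu']$ for all $u$. Suppose that $\cP$ vanishes on $\{S:Sb=0\}$ and that $G$ and its derivatives are bounded. Then $\E(\cP\star G)(S)=0$.
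\end{lemma}
\begin{proof}
A polynomial that vanishes on a linear subspace lies in the ideal generated by the defining linear forms. So $\cP$ is a sum of terms $\lambda\cP_1$, where $\lambda(S)=u'Sb=\langle\Theta,S\rangle$ and $\Theta$ is the symmetric part of $bu'$. The commutator of $\mathcal D$ with $\lambda(S_1)$ is $\langle\cV\Theta,\nabla_1+\nabla_2\rangle$, which commutes with $\mathcal D$. Hence
\[
(\lambda\cP_1)\star G=\lambda F-\langle\cV\Theta,\nabla F\rangle,\qquad F=\cP_1\star G.
\]
Since $\lambda(M)=0$ and $\cV\Theta=\cV_0\Theta$, this has mean zero by Gaussian integration by parts.
\end{proof}

\section{Auxiliary results}

\subsection{The randomisation density}

In this subsection $L$ is spanned by the first $m+1$ coordinate vectors, and $x$ consists of the first $m+1$ columns of $S$. Let $\tilde b\in L$ be a unit vector that minimises $\|Sb\|$. Put $t=S\tilde b$, so that $\|t\|=\sigma_{m+1}(x)$, and $\cU=S(L\cap\tilde b^\perp)$. Let $\Phi=\Phi(\tilde b)$ and $q=LM(\tilde b,\cU)$ be computed from $(S,\cV)$ as in Section \ref{model}.

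\begin{proposition}\label{kernel}
There is a probability density $f(\cdot\mid S,\cV)$ on $(0,1)$ with the following properties. In parts 2 and 3, $(S,\cV)$ runs through a nonrandom sequence with $\cV$ bounded and $\zeta$ is drawn from $f$.
\begin{enumerate}
\item For each $c$ there is a probability density $f^c(\cdot\mid S,\cV)$ that equals $f$ wherever $\|t\|\le c$ and $\sigma_g(S)\le c$. It is bounded and Lipschitz in $(S,\cV)$, uniformly in $v$. In the setting of Lemma \ref{stein} with $0\ne b\in L$, it satisfies $\E f^c(v\mid S,\cV)=1$.
\item If $\|t\|$ is bounded, $\sigma_g(S)\to\infty$ and $\Phi\ge I/c$, then $\zeta-F_p(q)\to_p0$.
\item If $\|t\|\to\infty$, and $q\to\infty$ along the terms with $\|t\|^4\le\sigma_g(S)$, then $\zeta\to_p1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: tools.} List the polynomial $\det(x'x)$ and the entries of $\cP=x\adj(x'x)$ as $\cP_1,\cP_2,\dots$. All of them vanish when $x$ is rank deficient. For a list $G=(G_l)$ put $\mathcal SG=\sum_l\cP_l\star G_l$. Call $G(v,S,\cV)$ \emph{admissible} if:
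\begin{itemize}
\item it is a step function of $v$, with finitely many fixed steps and integral zero;
\item it is smooth in $(S,\cV)$ and vanishes for large $\|\cV\|$;
\item every $\partial^{\gamma'}G_l$ and every product $\partial^\gamma\cP_l\,\partial^{\gamma'}G_l$ is bounded, where $\gamma'$ may include derivatives in $\cV$.
\end{itemize}
Then $1+\mathcal SG$ is bounded and Lipschitz and integrates to one in $v$. It has expectation one in the setting of Lemma \ref{stein}. If $e(S,\cV)$ and its derivatives are bounded, then $(1-e)G$ is admissible, and Leibniz' rule gives
\begin{equation}\label{comm}
|\mathcal S((1-e)G)-(1-e)\mathcal SG|\le c(G)\max_{1\le|\gamma|\le2m+2}|\partial_S^\gamma e| .
\end{equation}

For a 1-Lipschitz function $\sigma$ on a Euclidean space, let $\theta_K\{\sigma\}$ be the indicator of $\{\sigma\ge2K\}$ smoothed with a fixed mollifier scaled to radius $K$. It is zero where $\sigma\le K$ and one where $\sigma\ge3K$. Its derivatives of order $l$ are $O(K^{-l})$. We also use the following fact. A polynomial of fixed degree that is bounded by $B$ on a ball of radius $K$ has derivatives of order $l$ that are $O(BK^{-l})$ at the centre.

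For $j\ge1$, cut the real line at $1/j,\dots,(j-1)/j$. Smooth the $j$ indicators with an even mollifier of radius $1/(2j)$ to obtain $\chi_1,\dots,\chi_j$. Define
\[
\psi_j(v,\varrho)=1/j+(j-1)\chi_{\lceil jv\rceil}(\varrho),\qquad v\in(0,1),\ \varrho\in[0,1].
\]
This function is at least $1/j$, integrates to one in each argument, and is constant in $\varrho$ near $0$. As a density in $v$ it puts mass at least $1-1/j$ within $2/j$ of $\varrho$.

We now build two kinds of blocks $(e,\widetilde G)$ at each level $j$. In Steps 2 and 3, the constants in $O(\cdot)$ depend only on $g$, $j$ and the order of the derivative.

\emph{Step 2: a block far from the null set.} For $R\ge1$ let
\[
e=(1-\theta_j\{\|\cV\|\})\,\theta_R\{\sigma_{m+1}(x)\}.
\]
Let the only nonzero component of $\widetilde G$ be $\{\psi_j(v,1)-1\}/\det(x'x)$, paired with $\det(x'x)$. On the support of $e$, moving $S$ by at most $R$ at most doubles each singular value of $x$. So derivatives of order $l$ of $\det(x'x)$ and of its reciprocal are $O(R^{-l})$ times the function itself. Thus $e\widetilde G$ is admissible, and \eqref{expand} gives
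\begin{equation}\label{far}
\mathcal S(e\widetilde G)=e\{\psi_j(v,1)-1\}+O(1/R).
\end{equation}

\emph{Step 3: a block near the null set.} For $R\ge1$ and $K\ge(3R)^4$ let
\[
e=(1-\theta_j\{\|\cV\|\})\,(1-\theta_R\{\sigma_{m+1}(x)\})\,\theta_K\{\sigma_g(S)\}\,\theta_{1/j}\{\lambda_{\min}\}(\Phi).
\]
Write $o_K$ for a term that tends to zero uniformly as $K\to\infty$ with $j$ and $R$ fixed. On the support of $e$ we have $\|t\|\le3R$, $\sigma_g(S)\ge K$ and $\Phi\ge I/j$. Intersecting $L$ with the span of the $g$ leading singular vectors of $S$ shows that $\sigma_m(x)\ge K$ if $m\ge1$.

We identify $\tilde b$ with its first $m+1$ coordinates. Its sign is immaterial below. The symmetric matrix $\bigl(\begin{smallmatrix}0&x\\x'&0\end{smallmatrix}\bigr)$ has no eigenvalue with modulus in $(3R,K)$. Its spectral projection for the smaller eigenvalues is $\diag(I-P_\cU,\tilde b\tilde b')$, where $P_\cU$ projects on $\cU$. This projection is $(2\pi i)^{-1}$ times the integral of the resolvent over the circle of radius $K/2$, on which the resolvent is $O(1/K)$. Hence derivatives of order $l$ in $S$ of $\tilde b$, $P_\cU$ and $\Phi$ are $O(K^{-l})$.

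A unit vector $u\in\cU$ equals $S\gamma$ with $\|\gamma\|\le1/K$, so $|\tilde b'u|=|t'\gamma|\le3R/K$. For large $K$, therefore, $N(\tilde b,\cU)$ has rank $p$ and is a smooth function of $(\tilde b,P_\cU,\Phi)$. The matrix $\Xi=\Phi^{-1/2}N(\tilde b,\cU)\Phi^{-1/2}$ then has derivatives of order $l$ that are $O(K^{-l})$, and
\begin{equation}\label{Xi}
q=t'\Xi t,\qquad \Xi\Phi\Xi=\Xi,\qquad \tr(\Xi\Phi)=p,\qquad \Xi\,\partial t=\Xi(\partial S)\tilde b .
\end{equation}
The last identity holds because $S\,\partial\tilde b\in\cU$ and $\Xi\,\cU=0$.

Let $J=\tilde b'\adj(x'x)\tilde b=\prod_{l\le m}\sigma_l(x)^2\ge1$. Then $\cP\tilde b=Jt$ and $\|\cP\|=J\|t\|$. On the ball of radius $K$ around $S$ we have $\|\adj(x'x)\|=O(J)$ and $\|\cP\|=O(JK)$. So for $l\ge1$,
\begin{equation}\label{sym}
\partial^lJ=O(JK^{-l}),\quad \partial^l\cP=O(JK^{1-l}),\quad \partial^lt=O(K^{1-l}),\quad (\partial\cP)\tilde b=J(\partial t+o_K).
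\end{equation}

Put $\psi(q)=\psi_j(v,F_p(q))-1$. This function is smooth on $[0,\infty)$ and bounded, and it has mean zero under the $\chi^2_p$ density $F_p'$. Define
\[
\varphi(q)=\frac{1}{2qF_p'(q)}\int_q^\infty\psi F_p'=-\frac12\int_0^1\psi(qu)\,u^{p/2-1}e^{q(1-u)/2}\,du .
\]
The second expression shows that $\varphi$ is smooth on $[0,\infty)$. The first shows that $\varphi(q)=O(1/(1+q))$ and that $\varphi$ solves Stein's equation
\[
(q-p)\varphi-2q\varphi'=\psi .
\]
Also $\varphi$ integrates to zero in $v$. Let the only nonzero components of $\widetilde G$ be the entries of $J^{-1}\varphi(q)\,\Xi t\tilde b'$, paired with those of $\cP$. By \eqref{sym}, $e\widetilde G$ is admissible.

We evaluate the three parts of \eqref{expand} for $e\widetilde G$. The first part equals $eq\varphi$. The third is $o_K$, because $\partial^l\cP=O(J/K)$ for $l\ge2$. By \eqref{sym} and \eqref{Xi}, the inner product in the second part equals
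\begin{align*}
\sum_i\big\langle\nabla t_i,\cV\nabla\{e\varphi(q)(\Xi t)_i\}\big\rangle+o_K
&=e\{\varphi\tr(\Xi\Phi)+2\varphi'\,t'\Xi\Phi\Xi t\}+O(|\varphi|\,\|\Xi t\|\,\|\nabla e\|)+o_K\\
&=e(p\varphi+2q\varphi')+O(1/R)+o_K .
\end{align*}
Here we used $\|\Xi t\|^2\le jq$ and $\nabla e=O(1/R)$. By Stein's equation,
\begin{equation}\label{near}
\mathcal S(e\widetilde G)=e\{\psi_j(v,F_p(q))-1\}+O(1/R)+o_K .
\end{equation}

\emph{Step 4: gluing the blocks.} Start from $G^{(0)}=0$. At stage $s\ge1$ use level $j=\lceil s/2\rceil$. For odd $s$ take a far block and put $\varrho_s=1$. For even $s$ take a near block and put $\varrho_s=F_p(q)$. Set
\[
G^{(s)}=(1-e_s)G^{(s-1)}+e_s\widetilde G_s,\qquad f_s=1+\mathcal SG^{(s)} .
\]
Each $G^{(s)}$ is admissible, and all $S$-derivatives of $e_s$ are $O(1/R_s)$. By \eqref{comm}, \eqref{far} and \eqref{near}, we can choose $R_s\ge R_{s-1}+1$, with $R_0=0$, and then $K_s$, so large that
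\begin{equation}\label{rec}
\big|f_s-(1-e_s)f_{s-1}-e_s\psi_j(v,\varrho_s)\big|\le\min\big\{2^{-s},\ \tfrac12\inf f_{s-1},\ 1/(2j)\big\}.
\end{equation}
By induction $\inf f_s>0$, so each $f_s$ is a probability density. On the support of $e_s$, either $\|t\|\ge R_s$ or $\sigma_g(S)\ge R_s$. Hence $f_s$ eventually stops changing on $\{\|t\|\le c,\ \sigma_g(S)\le c\}$. Setting $f=\lim_sf_s$ proves part 1.

Suppose that $e_{s_0}=1$ at a given point. By \eqref{rec}, $f$ is then uniformly within $2^{1-s_0}$ of a mixture of the densities $\psi_{\lceil s/2\rceil}(\cdot,\varrho_s)$, taken over $s\ge s_0$ with $e_s>0$.

In part 2, fix a large even $s_0$. Eventually $e_{s_0}=1$ and all later far blocks have $e_s=0$, so every $\varrho_s$ in the mixture equals $F_p(q)$.

In part 3, fix a large odd $s_0$. Eventually $e_{s_0}=1$. A near block with $e_s>0$ forces $\|t\|^4\le K_s\le\sigma_g(S)$, so every $\varrho_s$ in the mixture tends to one.

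Letting $s_0\to\infty$ proves both parts.
\end{proof}

\subsection{Theorems and proofs of main results}

We first deal with the estimated normalisations. For $T$, we use the regular basis in which $\Omega=I$. By Lemma \ref{clt}.1, computing $d(b)$ with $\widehat\Omega$ changes it by a factor $1+o_p(1)$, uniformly in $b$.

For $T^*$, let $\widehat B$ and $B$ be the upper triangular Gram--Schmidt matrices based on $\widehat\Omega$ and $\Omega$. By Lemma \ref{clt}.1, $B^{-1}\widehat B\to_pI$. Since $\Gamma_0$ has a density, the conditional law of $\widehat B\Gamma_0$ given the data is within total variation $o_p(1)$ of the law of $B\Gamma_0$. We may therefore use the basis $B\Gamma_0$ and condition on $\Gamma_0$. This basis is regular, and in it $L$ is spanned by the first $m+1$ coordinate vectors.

\begin{proposition}\label{equiv}
Let Assumptions \ref{a1} to \ref{a3} hold and let $T^\dagger\in\{T,T^*\}$.
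\begin{enumerate}
\item If $\mu\to\infty$ and $\Delta$ is bounded, then $T^\dagger=W+o_p(1)$. If also $\min_{b\in L_1}b'M\Phi_*^{-1}Mb\to\nu$, then $W$ converges to the noncentral $\chi^2_p$ law with parameter $\nu$.
\item If $\Delta\to\infty$, then $T^\dagger\to_p\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
In part 1 we can take $\|Mb_1\|=O(1)$ in \eqref{What}, so $\widehat W=W+o_p(1)=O_p(1)$. The projection in $W$ is nonrandom and has rank $p$. The limit law follows from Lemma \ref{clt}.3 and the equality in \eqref{noncent} with $\Phi_*$. For the rest we argue on $\mathcal E_c$, where all bounds are nonrandom.

\emph{The statistic $T$.} Fix $\epsilon>0$ and suppose that a unit vector $b\in L$ has $\pi(b)\ge\epsilon$. Since $F_{p,w}\ge F_{g+1}$, both $LM(b)$ and $w(b)Q(b)$ are at most $F_{g+1}^{-1}(1-\epsilon)$. Now $\|\widetilde S(b)-S\|\le\kappa(b)Q(b)^{1/2}$, so $d(b)\le c'\{1+\mu+Q(b)^{1/2}\}$. Hence
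\[
Q(b)\le c'\{1+\mu+Q(b)^{1/2}\}^{1/2},
\]
which gives $Q(b)\le c'(1+\mu)^{1/2}$. As $\|Sb\|^2\le\|\widehat\Phi(b)\|Q(b)$, we obtain
\begin{equation}\label{local}
\Delta/c'-c'\le\|Sb\|\le c'(1+\mu)^{1/4}.
\end{equation}

In part 1, Lemma \ref{strong} now gives $w(b)\to0$ and $LM(b)=\widehat W+o(1)$, uniformly over such $b$. So $\sup\pi\le\max\{\epsilon,\,1-F_p(\widehat W)+o(1)\}$. Conversely, there is a unit multiple $b$ of some $(1,-\beta_0')'\in L$ with $\|Mb\|=O(1)$, because these vectors are dense in the unit sphere of $L$. For it, Lemma \ref{strong} gives $Q(b)=O(1)$, $w(b)\to0$ and $\pi(b)=1-F_p(\widehat W)+o(1)$. Thus $T=W+o_p(1)$.

In part 2, \eqref{local} forces $\mu\to\infty$. Lemma \ref{strong} then gives $LM(b)\to\infty$, which contradicts the bound on $LM(b)$. So $\sup\pi\le\epsilon$ for large $n$.

\emph{The statistic $T^*$.} In part 1, $\|t\|$ is bounded and $\sigma_g(S)\to\infty$. Lemma \ref{strong} with $b=\tilde b$ gives $\widehat\Phi(\tilde b)\ge I/c'$ and $q=\widehat W+o(1)$, and Proposition \ref{kernel}.2 applies.

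In part 2, $\|t\|\ge\Delta/c'-c'\to\infty$. Along the terms with $\|t\|^4\le\sigma_g(S)$ we have $\mu\to\infty$ and $1+\|t\|=O(\mu^{1/4})$. So $q\to\infty$ along these terms by Lemma \ref{strong}, and Proposition \ref{kernel}.3 applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The case $\mu\to\infty$ is Proposition \ref{equiv}.1 with $\Delta=\nu=0$. Under $H_0$ we have $T\le F_p^{-1}(1-\pi(b_*))$, with equality if $p=g$. So it suffices to show that $\pi(b_*)$ is asymptotically uniform.

Rotate the basis so that $b_*$ and $L$ do not depend on $n$. Pass to a subsequence on which $\cV_0$ and $\cV_1$ converge, and use the same symbols for their limits. By Lemma \ref{clt} and Skorokhod's representation, we may assume that $(\Upsilon,\widehat\cV,\widehat\Omega)\to(\Upsilon^\circ,\cV_1,I)$ almost surely, with $\Upsilon^\circ\sim\mathcal N(0,\cV_0)$. Mark with $\circ$ the quantities computed at $b_*$ from $(M+\Upsilon^\circ,\cV_1)$. They still depend on $n$ through $M$.

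Since $Mb_*=0$ and $\cV_1[b_*u']=\cV_0[b_*u']$, the vector $\xi^\circ$ is standard normal. It is uncorrelated with $\widetilde S^\circ$, hence independent of it. If $d^\circ>0$, the kernel of $\widetilde S^\circ$ is spanned by $b_*$. Then $\widetilde S^\circ L$ is an $m$-dimensional subspace of $b_*^\perp$, and the projection defining $LM^\circ$ has rank $p$. If $d^\circ=0$, then $w^\circ=1$. In both cases $w^\circ Q^\circ+(1-w^\circ)LM^\circ$ has distribution function $F_{p,w^\circ}$ given $\widetilde S^\circ$. So $\pi^\circ$ is uniform for every $n$.

Almost surely $\xi(b_*)\to\xi^\circ$, $w(b_*)-w^\circ\to0$ and $\epsilon_n:=\|\widetilde S(b_*)-\widetilde S^\circ\|+1/n\to0$. Consider first the terms with $\sigma_g(\widetilde S^\circ)\ge\epsilon_n^{1/2}$. Both matrices annihilate $b_*$, so the projections on $\widetilde S(b_*)L$ and $\widetilde S^\circ L$ differ by $O(\epsilon_n^{1/2})$, and $LM(b_*)-LM^\circ\to0$. Along the remaining terms $w^\circ\to1$. In either case $(1-w^\circ)\{LM(b_*)-LM^\circ\}\to0$. Joint continuity of $F_{p,w}$ gives $\pi(b_*)-\pi^\circ\to0$.
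\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By passing to subsequences we may assume that either $\mu\to\infty$ or $\mu$ is bounded. The first case is Proposition \ref{equiv}.1 with $\Delta=\nu=0$.

In the second case, $\sigma_g(S)\le\sigma_g(M)+\|\Upsilon\|$ and $\|t\|\le\|\Upsilon b_*\|$ are both $O_p(1)$. So $f=f^c$ with probability arbitrarily close to one when $c$ is large. For $u\in(0,1)$, the function $F(S,\cV)=\int_0^uf^c(v\mid S,\cV)\,dv$ is bounded and Lipschitz. Weak convergence is uniform over functions with a common bound and Lipschitz constant, so Lemma \ref{clt} gives
\[
\E F(M+\Upsilon,\widehat\cV)=\E F(M+\Upsilon^\circ,\cV_1)+o(1),\qquad \Upsilon^\circ\sim\mathcal N(0,\cV_0).
\]
The expectation on the right equals $u$, by Proposition \ref{kernel}.1 with $b=b_*$ and Lemma \ref{clt}.2. Hence $\zeta$ is asymptotically uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
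Part 2 is Proposition \ref{equiv}.2. For part 1, use the basis $(\eps,X)$, in which $b_*$ is the first coordinate vector and $M=\diag(0,H)/\sqrt k$. Let $\ell$ extract the first coordinate. After the change to a regular basis and the rescaling of $b_*$, the squared norm of $\ell$ is of order $\Omega_{11}(\Omega^{-1})_{11}$. This is bounded by Assumption \ref{a4}, so this $\ell$ may be used in \eqref{What}.

We have $L_1=\{(1,\delta')':A\delta=A\beta-a\}$. On this set, $\Upsilon b_*+Mb$ has blocks $z_0$ and $z+H\delta/\sqrt k$. Call this vector $u(\delta)$. In any basis, $W$ is the minimum over $L_1$ of $u'\Phi_*^{-1}u-(b_*'u)^2/b_*'\Phi_*b_*$. With $\Phi_\rho=\Var(z-\rho z_0)$, partitioned inversion gives
\[
W=\min_{A\delta=A\beta-a}(z-\rho^\circ z_0+H\delta/\sqrt k)'\,\Phi_{\rho^\circ}^{-1}\,(z-\rho^\circ z_0+H\delta/\sqrt k)=W_{\rho^\circ}.
\]
In the same way $\min_{b\in L_1}b'M\Phi_*^{-1}Mb=\nu_{\rho^\circ}$. This is at least $\Delta^2/c$, as in \eqref{noncent}, so $\Delta$ is bounded. Condition \eqref{rate} gives $\mu\to\infty$, and Proposition \ref{equiv}.1 applies. Finally,
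\[
\Phi_\rho=\Phi_{\rho^\circ}+\Var(z_0)(\rho-\rho^\circ)(\rho-\rho^\circ)'\qquad\text{and}\qquad \Psi_\rho=kAH^{-1}\Phi_\rho H^{-1}A',
\]
so $\nu_\rho\le\nu_{\rho^\circ}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We use the original basis. Choose a multiple $b$ of some $(1,-\beta_0')'\in L$ with $b'\Omega b=1$ and $\|Mb\|_\Omega\le\Delta+1$. Put $B=I-bb'\Omega$, so that $Bb=0$. Let $O$ be an $n\times k$ orthonormal basis of the span of $Z$. Let $\Gamma$ be $k\times g$ with independent $\mathcal N(0,1/k)$ entries. Consider the models with errors $U_i\sim\mathcal N(0,\Sigma)$ and means
\[
\bar Y^1=O\Gamma H^{1/2}(\beta,I),\qquad \bar Y^0=\bar Y^1B .
\]
The first has coefficient $\beta$ and $\Pi'Z'Z\Pi=H^{1/2}\Gamma'\Gamma H^{1/2}$. The second has coefficient $\beta_0$ and so satisfies $H_0$.

Let $\mathbb P_1$ and $\mathbb P_0$ be the laws of $Y$ after integrating out $\Gamma$. Under both, $(I-P)Y$ has the same law and is independent of $O'Y$. The $k$ rows of $O'Y$ are independent centred Gaussian vectors. Their covariance is $\Omega=\Sigma+M/\sqrt k$ under $\mathbb P_1$ and $\Omega_0=\Sigma+B'MB/\sqrt k$ under $\mathbb P_0$. Since
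\[
\|\Omega^{-1/2}(\Omega_0-\Omega)\Omega^{-1/2}\|\le3\|Mb\|_\Omega/\sqrt k=O(k^{-1/2}),
\]
the Kullback--Leibler divergence $\mathrm{KL}(\mathbb P_0\Vert\mathbb P_1)$ is bounded.

Let $\mathcal G_c$ be the event
\[
\|\Gamma'\Gamma-I\|\le c/\sqrt k,\qquad \sum_i\{\|(O\Gamma)_i\|^4+\|(CO\Gamma)_i\|^4\}\le c/k .
\]
The entries of $(O\Gamma)_i$ and $(CO\Gamma)_i$ have variance $O(P_{ii}/k)$. By Markov's inequality, $\Pr(\mathcal G_c)\to1$ as $c\to\infty$, uniformly in $n$. On $\mathcal G_c$ and for large $n$, the matrix $\E\widehat\Omega$ of each model is within a factor two of $\Omega$ or $\Omega_0$, respectively. The rows of its mean then have normalised length $O(\sqrt k\,\|(O\Gamma)_i\|)$, and likewise after multiplication by $C$. So both models satisfy Assumption \ref{a2}. They satisfy Assumption \ref{a3} by Lemma \ref{prim}.

It follows that $\limsup\E_0\phi_n\le\alpha$. The data processing inequality gives
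\[
\mathrm{KL}(\mathbb P_0\Vert\mathbb P_1)\ge(1-\E_0\phi_n)\log\frac1{1-\E_1\phi_n}-\log2 .
\]
Hence $\E_1\phi_n\le1-2\epsilon$ for some $\epsilon>0$ and all large $n$. Choose $c$ with $\Pr(\mathcal G_c)\ge1-\epsilon$. For each large $n$, some $\Gamma\in\mathcal G_c$ then gives power at most $(1-2\epsilon)/(1-\epsilon)<1$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andrews, D. W. K. (2017). Identification-robust subvector inference. Cowles Foundation Discussion Paper 2105.

Andrews, I. (2016). Conditional linear combination tests for weakly identified models. \emph{Econometrica} 84, 2155--2182.

Andrews, I. (2018). Valid two-step identification-robust confidence sets for GMM. \emph{Review of Economics and Statistics} 100, 337--348.

Antoine, B. and Lavergne, P. (2026). Pivotal and identification-robust nonparametric inference in linear IV models. arXiv:2606.12185.

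Bekker, P. A. and Crudu, F. (2015). Jackknife instrumental variable estimation with heteroskedasticity. \emph{Journal of Econometrics} 185, 332--342.

Chamberlain, G. and Imbens, G. (2004). Random effects estimators with many instrumental variables. \emph{Econometrica} 72, 295--306.

Chaudhuri, S. and Zivot, E. (2011). A new method of projection-based inference in GMM with weakly identified nuisance parameters. \emph{Journal of Econometrics} 164, 239--251.

Crudu, F., Mellace, G. and S\'andor, Z. (2021). Inference in instrumental variable models with heteroskedasticity and many instruments. \emph{Econometric Theory} 37, 281--310.

Crudu, F., Mellace, G. and S\'andor, Z. (2026). Jackknife instrumental variable inference. arXiv:2604.15437.

Dufour, J.-M. and Taamouti, M. (2005). Projection-based statistical inference in linear structural models with possibly weak instruments. \emph{Econometrica} 73, 1351--1365.

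Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Annals of Statistics} 9, 586--596.

Guggenberger, P., Kleibergen, F. and Mavroeidis, S. (2024). A powerful subvector Anderson--Rubin test in linear instrumental variables regression with conditional heteroskedasticity. \emph{Econometric Theory} 40, 957--1002.

Hausman, J. A., Newey, W. K., Woutersen, T., Chao, J. C. and Swanson, N. R. (2012). Instrumental variable estimation with heteroskedasticity and many instruments. \emph{Quantitative Economics} 3, 211--255.

Hoekstra, J. and Windmeijer, F. (2026). Best feasible conditional critical values for a more powerful subvector Anderson--Rubin test. arXiv:2601.17843.

Kleibergen, F. (2005). Testing parameters in GMM without assuming that they are identified. \emph{Econometrica} 73, 1103--1123.

Lim, D., Wang, W. and Zhang, Y. (2024). A conditional linear combination test with many weak instruments. \emph{Journal of Econometrics} 238. arXiv:2207.11137.

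Linnik, Yu. V. (1967). On the elimination of nuisance parameters in statistical problems. \emph{Proceedings of the Fifth Berkeley Symposium on Mathematical Statistics and Probability}, Vol.\ 1.

Londschien, M. and B\"uhlmann, P. (2024). Weak-instrument-robust subvector inference in instrumental variables regression. arXiv:2407.15256.

Matsushita, Y. and Otsu, T. (2024). A jackknife Lagrange multiplier test with many weak instruments. \emph{Econometric Theory} 40, 447--470.

Mikusheva, A. and Sun, L. (2022). Inference with many weak instruments. \emph{Review of Economic Studies} 89, 2663--2686.

Moreira, M. J. (2003). A conditional likelihood ratio test for structural models. \emph{Econometrica} 71, 1027--1048.

Moreira, M. J., Ridder, G. and Sharifvaghefi, M. (2026). Power bounds and efficiency loss for asymptotically optimal tests in IV regression. arXiv:2603.21004.

Stein, C. (1986). \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics.

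Wijsman, R. A. (1958). Incomplete sufficient statistics and similar tests. \emph{Annals of Mathematical Statistics} 29, 1028--1045.

\endgroup
\end{document}
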